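\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\bbq}{\mathbb{Q}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbc}{\mathbb{C}}
\newcommand{\oq}{\overline{\bbq}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sums}{\sideset{}{^*}\sum}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title[Heegner points and ranks over large fields]
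{Heegner points, twists by two primes, and ranks of abelian
varieties over large fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be an abelian variety with real multiplication, of any
dimension, over a totally real field $F$. Assume that $[F:\bbq]$ is
odd, or that $A$ does not have potentially good reduction everywhere.
We prove Larsen's conjecture for $A$: its rank is infinite over the
fixed field of any finite set of automorphisms of $\oq$ over $F$. The
points we use come from Heegner points of bounded degree. They have
infinite order because of a new non-vanishing theorem: a Hilbert
newform of weight two and sign $-1$ has infinitely many quadratic
twists of analytic rank one whose conductor is a product of two primes
from any prescribed dense set of primes in a suitable ray class.
\end{abstract}

\maketitle

Our subject is a conjecture of Larsen \cite{La}. Over number fields it
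reads as follows.

\medskip
\noindent{\bf Conjecture.} Let $A\neq0$ be an abelian variety over a
number field $F$, and let $G$ be a topologically finitely generated
closed subgroup of $\Gal(\oq/F)$. Then $A(\oq^G)$ has infinite rank.
\medskip

Im \cite{Im} used Heegner points to settle the case of an elliptic
curve over $\bbq$ and a single automorphism; see also \cite{BI}. The
conjecture has since been proved
\begin{itemize}
\item for all $A$, if $G$ is procyclic \cite{IL1};
\item for all $G$, if $A$ receives a non-constant map from a
hyperelliptic curve with rational Weierstrass points \cite{IL2};
\item for all $G$, if $A$ is an elliptic curve \cite{IL3}. This
followed conditional results in \cite{DD} and the case of analytic
rank at most one over $\bbq$ in \cite{CI}.
\end{itemize}
The method of \cite{IL2,IL3} depends on a hyperelliptic curve mapping
to $A$, and Im and Larsen point out in \cite{IL3} that a new idea seems
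to be needed in dimension at least $3$.

We prove the conjecture, for all $G$ and in every dimension, for
\begin{itemize}
\item abelian varieties with real multiplication over totally real
fields of odd degree, and\item abelian varieties of $\GL_2$-type over arbitrary totally real
fields which do not have potentially good reduction everywhere.
\end{itemize}
There is no hypothesis of modularity, and none on the analytic rank or
the root number. The precise statement, Theorem \ref{thm:main}, needs
much less than finite generation. For example, an elliptic curve over
$\bbq$, or any nonzero quotient of $J_0(N)$, has infinite rank over
every field of characteristic zero with finitely many quadratic
extensions.

Here is the plan. A pigeonhole argument gives a dihedral representation
of order $8$ which has a vector fixed by $G$ and has the sign required
for Heegner points. It is induced from a quadratic character of a
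totally real field $k$. We multiply this character by
$\chi_\fp\chi_{\fp'}$, where $\chi_\fp$ and $\chi_{\fp'}$ are quadratic
characters of prime conductor which agree on $G\cap\Gal(\oq/k)$. By the
Gross--Zagier formula of Yuan, Zhang and Zhang \cite{YZZ}, it is enough
that the central derivative be nonzero for infinitely many such pairs.
Non-vanishing theorems like those of \cite{MM,FH} allow only finitely
many local conditions, whereas all we know about our set of primes is
that it is dense. Theorem \ref{thm:nv} treats an arbitrary dense set.

The use of dihedral extensions to force the sign is found in
\cite{Im,DD}. The passage from quadratic characters of mixed signature
to characters of CM fields is used in \cite{DRZ}, and the idea of
constructing points over an auxiliary extension and descending is used
in \cite{IL3}. The analytic tools are credited in Section 2.

We do not prove the full conjecture. Even for real multiplication over
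totally real fields, one case remains: even degree and potentially
good reduction everywhere. This is a real limit of the method, since
for a form of level one over a field of even degree every twist by a
ring class character of a CM extension has sign $+1$.

\section{The main theorem}

Number fields are taken inside $\oq$, and $G_F=\Gal(\oq/F)$.
Homomorphisms and cohomology of profinite groups are continuous. A
nonzero abelian variety $B/F$ is \emph{of $\GL_2$-type} if
$\End_F(B)\otimes\bbq$ contains a number field $E$ of degree $\dim B$.
It has \emph{real multiplication} if $E$ can be taken totally real.

A \emph{weight two form} over a totally real field $F$ will mean a
cuspidal automorphic representation $\pi$ of $\GL_2$ over $F$, of
parallel weight two and with trivial central character. We say that
$\pi$ \emph{occurs in} $A/F$ if, for some $\ell$, an $\ell$-adic
representation attached to $\pi$ is a constituent of
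$V_\ell(A)\otimes\oq_\ell$. We write $\pi_k$ for base change. All
$L$-functions have center $1/2$, and $w$ denotes a local or global root
number. If $\pi_v$ is unramified and $\rho$ is a self-dual Artin
representation, then
\begin{equation}\label{eq:unr}
w(\pi_v\otimes\rho_v)=\det\rho_v(-1).
\end{equation}

\begin{lem}\label{lem:mod}
Let $B$ be of $\GL_2$-type over a totally real field $F_0$, and assume
one of the following:
\begin{itemize}
\item[(a)] $B$ has real multiplication and $[F_0:\bbq]$ is odd;
\item[(b)] $B$ does not have potentially good reduction everywhere.
\end{itemize}
Then there are a finite totally real extension $F'/F_0$, a weight two
form $\pi$ over $F'$ occurring in $B$, and a totally odd quadratic
character $\varepsilon$ of $G_{F'}$ with
$w(\pi\otimes(1\oplus\varepsilon))=-1$. In case {\rm(a)} with
$F_0=\bbq$ we may take $F'=\bbq$.
\end{lem}

\begin{proof}
The Tate modules of $B$ form a compatible system of rank two with
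coefficients in $E$. At each real place, complex conjugation commutes
with $E$ and exchanges the two Hodge summands. So the system is totally
odd and regular, with Hodge--Tate weights $\{0,1\}$. It is absolutely
irreducible over every totally real field, because algebraic Hecke
characters of such fields have even weight. By
\cite[Theorem 5.4.1]{BLGGT}, a totally odd, regular, irreducible
compatible system of rank two becomes automorphic over some finite
totally real Galois extension $F''/F_0$.

In case (a) the determinant is cyclotomic \cite{R1}. By solvable
descent \cite[Lemma 1.4]{BLGHT}, we may take for $F'$ the fixed field
of a Sylow $2$-subgroup of $\Gal(F''/F_0)$, and then $[F':\bbq]$ is
odd. If $F_0=\bbq$, then $B$ is modular over $\bbq$ by \cite{R2,KW}.

In case (b), the central character over $F''$ has finite order and is
totally even. Let $F'$ be the cyclic extension of $F''$ that it cuts
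out, and let $\pi$ be the base change. Some inertia group away from
$\ell$ has infinite image in a constituent of
$V_\ell(B)\otimes\oq_\ell$, and we take $\pi$ attached to this
constituent. By local--global compatibility, there is a place $v_0$
with $\pi_{v_0}=\mathrm{St}\otimes\mu$ and $\mu^2=1$.

The root number in question is the product over all $v$ of
$w(\pi_v)w(\pi_v\otimes\varepsilon_v)\varepsilon_v(-1)$. This factor is
$-1$ at each real place. It is $+1$ if $\pi_v$ is unramified or
$\varepsilon_v=1$. At $v_0$ it is $-1$ if $\varepsilon_{v_0}\ne1$ and
$\mu\in\{1,\varepsilon_{v_0}\}$. If $[F':\bbq]$ is odd, take
$\varepsilon_v=1$ at all finite places where $\pi$ ramifies. If it is
even, do the same except at $v_0$, where we make the factor $-1$.
\end{proof}

\begin{lem}\label{lem:dih}
Let $F',\pi,\varepsilon$ be as above, and let $H\subset G_{F'}$ be a
closed subgroup with $\Hom(H,\bbz/2)$ finite. There are a totally real
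quadratic extension $k/F'$ and a quadratic character $\eta_0$ of $G_k$
such that
\begin{enumerate}
\item $\eta_0$ is trivial on $H\cap G_k$;
\item $\Ind_k^{F'}\eta_0$ has totally odd determinant;
\item $w(\pi_k\otimes\eta_0)=-1$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\varepsilon$ correspond to $F'(\sqrt a)$, and let
$C=(\bbz/4)(\varepsilon)$. For the sequence
$0\to\bbz/2\to C\to\bbz/2\to0$, the connecting map sends
$b\in F'^\times/F'^{\times2}$ to the Brauer class $(b,-a)$. Hence the
image of $H^1(F',C)$ in $H^1(F',\bbz/2)$ contains the classes of all
norms from $F'(\sqrt{-a})$, and is infinite. The same sequence shows
that $H^1(H,C)$ is finite. So there is a cocycle $c:G_{F'}\to C$,
nonzero modulo $2$, whose class vanishes on $H$, at the real places,
and at the places where $\pi$ ramifies.

Consider
$\rho=(c,\varepsilon):G_{F'}\to\bbz/4\rtimes\{\pm1\}\subset
\mathrm O_2(\bbr)$. Its determinant is $\varepsilon$, and it is
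isomorphic to $1\oplus\varepsilon$ on every subgroup on which $c$ is a
coboundary. The character $c\bmod2$ cuts out a totally real quadratic
extension $k$. The group $G_k$ preserves the two coordinate axes, and
$\rho$ is induced from the character on either axis. One of these two
characters is trivial on $H\cap G_k$; call it $\eta_0$. By
\eqref{eq:unr} and the choice of $c$, the local root numbers of
$\pi\otimes\rho$ and of $\pi\otimes(1\oplus\varepsilon)$ agree
everywhere. This gives (3).
\end{proof}

\begin{lem}\label{lem:gz}
Let $\pi$ be a weight two form over $F'$ occurring in $A$, and let
$\rho:G_{F'}\to\mathrm O_2(\bbr)$ be an Artin representation with
totally odd determinant. If $L(s,\pi\otimes\rho)$ has a simple zero at
$1/2$, then
$\Hom_{G_{F'}}(\rho\otimes\bbc,\,A(\oq)\otimes\bbc)\neq0$.
\end{lem}

\begin{proof}
The character $\det\rho$ cuts out a CM extension $K/F'$, and
$\rho\otimes\bbc=\Ind_K^{F'}\chi$ for a character $\chi$ which is
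trivial on the id\`eles of $F'$. We use the Gross--Zagier formula
\cite[Theorems 1.2 and 1.3]{YZZ} in the following form. If
$L(s,\pi_K\otimes\chi)$ has sign $-1$, then $\pi$ occurs in a simple
abelian variety $A_\pi/F'$ parametrized by a Shimura curve; if moreover
$L'(1/2,\pi_K\otimes\chi)\ne0$, then some Heegner point has nonzero
$\chi$-component in $A_\pi(K^{\rm ab})\otimes\bbc$. By Faltings'
theorem, $A_\pi$ is an isogeny factor of $A$ over $F'$. Now apply
Frobenius reciprocity.
\end{proof}

We can now state the main result.

\begin{thm}\label{thm:main}
Let $A$ be an abelian variety over a totally real field $F$. Suppose
that, over some finite totally real extension $F_0/F$, it has an
isogeny factor $B$ of $\GL_2$-type satisfying {\rm(a)} or {\rm(b)} of
Lemma \ref{lem:mod}. Then $A(\oq^G)$ has infinite rank for every
topologically finitely generated closed subgroup $G\subset G_F$.

More precisely, let $F'$ be as in Lemma \ref{lem:mod}, and put
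$m=2[F':F]$. If $G\subset G_F$ is any closed subgroup with
$\Hom(G\cap G_{F'},\bbz/2)$ finite, then the points of $A(\oq^G)$ of
degree at most $2^mm!$ over $F$ generate a group of infinite rank.
\end{thm}

The extension $F_0$ gives some further cases. Suppose that $[F:\bbq]$
and $\dim A$ are odd, and that $\End(A_{\oq})\otimes\bbq$ is a totally
real field of degree $\dim A$. The endomorphisms are then defined over
a Galois extension of $F$ of odd degree. Such an extension is totally
real, so the theorem applies.

To state the analytic input, let $\Pi$ be a weight two form over a
totally real field $k$. Write $|\fn|$ for the norm of an ideal. Fix an
ideal $\ff$, divisible by $8$ and by the conductor of $\Pi$, whose
prime divisors generate the narrow class group. Let $\cP(D)$ be the set
of primes $\fp$ with $D<|\fp|\le2D$ which have a totally positive
generator $d\equiv1\pmod\ff$. Let $\chi_\fp$ be the character of
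$k(\sqrt d)/k$. It has conductor $\fp$ and is trivial at all places
dividing $\ff\infty$. By the choice of $\ff$, these properties
determine it.

\begin{thm}\label{thm:nv}
Suppose that $w(\Pi)=-1$. For every $c>0$ there is $c'>0$ such that,
for all large $D$ and every subset $\cA\subset\cP(D)$ with
$\#\cA\ge cD/\log D$,
\[
\sum_{\substack{\fp,\fp'\in\cA\\ \fp\ne\fp'}}
L'(1/2,\Pi\otimes\chi_\fp\chi_{\fp'})\ \ge\ c'(\#\cA)^2\log D .
\]
\end{thm}

We prove Theorem \ref{thm:nv} in the next section, and assume it for
the moment.

\begin{proof}[Proof of Theorem \ref{thm:main}]
An open subgroup of a finitely generated profinite group is finitely
generated, so it suffices to prove the second assertion. Apply Lemma
\ref{lem:dih} to $H=G\cap G_{F'}$, and put $\Pi=\pi_k\otimes\eta_0$.
Since $k$ is totally real, $\Pi$ is cuspidal. Thus it is a weight two
form with $w(\Pi)=-1$. The group $H_k=G\cap G_k$ has index at most two
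in $H$, so $\Hom(H_k,\bbz/2)$ is finite by the
restriction--corestriction exact sequence.

Let $\tilde k$ be the Galois closure of $k$ over $\bbq$. By
Chebotarev's theorem, $\gg D/\log D$ rational primes in $(D,2D]$ split
completely in $\tilde k$ and in the ray class field of $k$ modulo
$\ff\infty$. Choose one prime of $k$ above each of them. By the
pigeonhole principle, $\gg D/\log D$ of the chosen primes $\fp$ have
the same restriction $\chi_\fp|_{H_k}$. For every large $D$, Theorem
\ref{thm:nv} therefore gives two of them, $\fp\neq\fp'$, such that
$\eta=\eta_0\chi_\fp\chi_{\fp'}$ satisfies
\[
\eta|_{H_k}=1,\qquad L'(1/2,\pi_k\otimes\eta)\ne0 .
\]
The root number is still $-1$, by \eqref{eq:unr}. Since $\eta$ and
$\eta_0$ agree at infinity, $\Ind_k^{F'}\eta$ is an orthogonal
representation with totally odd determinant. Put
$V=A(\oq)\otimes\bbc$ and $R_\eta=\Ind_k^F\eta$. Lemma \ref{lem:gz} and
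Frobenius reciprocity give $\Hom_{G_F}(R_\eta,V)\ne0$.

We claim that $R_\eta$ is irreducible when $D$ is large. Let $p$ be the
rational prime below $\fp$. Among the primes of $\tilde k$ above $p$,
the character $\eta|_{G_{\tilde k}}$ is ramified exactly at those which
divide $\fp$. As $p$ splits completely, the stabilizer of this set of
primes in $G_F$ is $G_k$. So the stabilizer of $\eta|_{G_{\tilde k}}$
is $G_k$, and the claim follows from Mackey's criterion.

Thus $R_\eta$ embeds in $V$. It is ramified above $p>D$, so as
$D\to\infty$ we obtain infinitely many non-isomorphic irreducible
subrepresentations $R_\eta$ of $V$. The restriction $R_\eta|_G$
contains $\Ind_{H_k}^G1$, and so $R_\eta$ has a nonzero $G$-fixed
vector. These vectors are linearly independent. The one in $R_\eta$
lies in $A(F_\eta)\otimes\bbc$, where $F_\eta\subset\oq^G$ is the fixed
field of $G\cdot\ker R_\eta$. The image of $R_\eta$ consists of signed
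permutation matrices of size $m$, so $[F_\eta:F]\le2^mm!$.
\end{proof}

\section{Central derivatives of twists by two primes}

We now prove Theorem \ref{thm:nv}. In the approximate functional
equation, the main term has size $D^2/\log D$. Square-root cancellation
in the sums over $\fp$ and $\fp'$ bounds the tail by a quantity of the
same size. We gain a small power of $\log D$ because the normalized
Hecke eigenvalues are small on average, a fact which goes back to
\cite{EMS}. To use this gain we need large sieve estimates which lose
no power of $\log D$.

Put
\[
r=[k:\bbq],\qquad \delta=\frac1{50r},\qquad M=\frac D{\log D},
\qquad X=D^2 .
\]
Gothic letters denote nonzero integral ideals of $k$, and $\fl$ denotes
a prime. We write $\omega(\fn)$ for the number of prime divisors of
$\fn$, and $\sum^*$ for a sum over squarefree ideals. Implied constants
may depend on $k$, $\Pi$ and $\ff$. Note that $\#\cP(D)\ll M$. For
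complex numbers $\alpha_\fp$ with $|\alpha_\fp|\le1$, let
\[
S_\alpha(\fn)=\sum_{\fp\in\cP(D)}\alpha_\fp\chi_\fp(\fn).
\]
This depends only on the part of $\fn$ prime to $\ff$. All our
estimates are uniform in $\alpha$, so by scaling they apply to any
uniformly bounded coefficients.

The $\chi_\fp$ belong to the quadratic Hecke family of Fisher and
Friedberg; see \cite[\S2]{GL}. So the large sieve of Heath-Brown
\cite{HB}, extended to number fields by Goldmakher and Louvel
\cite[Theorem 1.1]{GL}, gives
\begin{equation}\label{eq:GL}
\sums_{|\fn|\le N}|S_\alpha(\fn)|^2\ll_\epsilon(ND)^\epsilon(N+D)D .
\end{equation}
For short sums, Selberg's sieve gives a sharper bound.

\begin{lem}\label{lem:bessel}
We have $\sum^*_{|\fn|\le D^{6\delta}}|S_\alpha(\fn)|^2\ll M^2$.
\end{lem}

\begin{proof}
We may restrict to $\fn$ prime to $\ff$. By duality it is enough to
show that
$\sum_\fp|\sum^*_\fn c_\fn\chi_\fp(\fn)|^2\ll M\sum^*|c_\fn|^2$ for all
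$c_\fn$. By the unit theorem, we may choose the generators $d$ in a box
$\mathcal B\subset k\otimes\bbr$ with sides $\asymp D^{1/r}$, and
$\chi_\fp(\fn)$ is the Jacobi symbol $(d/\fn)$. Uniformly in $\fm$,
each residue class modulo $\fm$ has $v/|\fm|+O(D^{1-1/r})$ elements in
$\mathcal B$, where $v\asymp D$.

Let $\lambda_\fe$ be Selberg's weights, supported on squarefree $\fe$
with $|\fe|\le D^{6\delta}$. They satisfy $\lambda_{(1)}=1$,
$|\lambda_\fe|\le1$ and
$\sum\lambda_\fe\lambda_{\fe'}/|\fe\cap\fe'|\ll1/\log D$. Our sum is at
most
\[
\sum_{d\in\mathcal O_k\cap\mathcal B}
\Big(\sum_{\fe\mid d}\lambda_\fe\Big)^2
\Big|\sums_\fn c_\fn\Big(\frac d\fn\Big)\Big|^2 .
\]
The diagonal entries of this Hermitian form are $O(M)$. If
$\fn\ne\fn'$, the function $1_{d\in\fe\cap\fe'}(d/\fn)(d/\fn')$ has
mean zero modulo $\fe\fe'\fn\fn'$, as one sees at a prime dividing just
one of $\fn,\fn'$. So each off-diagonal entry is
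$O(D^{1-1/r+36\delta})$, and their sum along a row is
$O(D^{1-1/r+42\delta})=O(M)$.
\end{proof}

Next we treat ideals of norm close to $X$. Fix a smooth function
$\phi\ge0$, supported in $[1/2,4]$, with $\phi\ge1$ on $[1,2]$. For
$XD^{-\delta}\le N\le XD^\delta$ put
\[
T(\fe)=\sum_{\fn:\ \fe\mid\fn}\phi(|\fn|/N)|S_\alpha(\fn)|^2,\qquad
U=\sqrt N\big(1+\sqrt{N/X}\big)M^2 .
\]
Observe that $NM=\sqrt N\sqrt{N/X}\,M^2\log D\le U\log D$. The
cancellation of main terms in part (ii) below is modelled on \cite{HB}.

\begin{lem}\label{lem:level}
{\rm(i)} For squarefree $\fe$ with $|\fe|\le D^{2\delta}$ we have
$T(\fe)=\Delta N/|\fe|+R(\fe)$, where $0\le\Delta\ll M$ does not depend
on $\fe$. For every multiplicative $h$ with $0\le h(\fl)\le C$,
\[
\sums_{|\fe|\le D^{2\delta}}h(\fe)|R(\fe)|\ll_C
U\prod_{|\fl|\le D}\Big(1+\frac{h(\fl)}{|\fl|}\Big).
\]
{\rm(ii)} We have
$\sum^*_\fn\phi(|\fn|/N)|S_\alpha(\fn)|^2\ll
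NM+\sqrt N(N/X)^{1/4}M^2$.
\end{lem}

\begin{proof}
Let $\tilde\phi$ be the Mellin transform of $\phi$, and let $\kappa$ be
the residue of $\zeta_k$ at $1$. Put $N'=N/|\fe|$, $J=D^{4\delta}$ and
$E_\fp(s)=1-|\fp|^{-2s}$. Write $\fn=\fe\fm$ and expand the square. By
Mellin inversion and a shift to $\re s=1/4$, the terms $\fp=\fp'$ give
$\Delta N'+O(DN^{1/4})$, where
$\Delta=\kappa\tilde\phi(1)\sum|\alpha_\fp|^2(1-|\fp|^{-1})$.

If $\fp\ne\fp'$, then $\chi=\chi_\fp\chi_{\fp'}$ is a primitive,
totally even quadratic character, whose conductor has norm
$q=|\fp\fp'|\asymp X$. So $L(s,\chi)=\gamma(s)q^{1/2-s}L(1-s,\chi)$,
where $\gamma(s)=\zeta_k(s)/\zeta_k(1-s)$. The function $\gamma$ is
holomorphic for $\re s<1$, has polynomial growth in vertical strips,
and satisfies $\gamma(1/2)=1$. Writing each ideal as a squarefree ideal
$\fj$ times a square, we find that
$\sum_\fm\chi(\fm)\phi(|\fm|/N')$ equals
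\[
\sums_\fj\frac{\chi(\fj)}{2\pi i}\int_{(-1)}\tilde\phi(s)\gamma(s)
\zeta_k(2-2s)E_\fp(1-s)E_{\fp'}(1-s)N'^sq^{1/2-s}|\fj|^{s-1}ds .
\]
If $|\fj|>J$, then $N'|\fj|/q\gg D^\delta$. Moving the contour far to
the left, we see that these terms contribute $O(D^{-10})$. If
$|\fj|\le J$, we move to $\re s=3/4$ and cross a simple pole at $1/2$.

Now multiply by $\alpha_\fp\bar\alpha_{\fp'}\chi(\fe)$ and sum over
$\fp\ne\fp'$. Adding the terms $\fp=\fp'$ to the resulting expression
costs $O(\sqrt ND^{1+5\delta})$. We obtain
\begin{equation}\label{eq:R}
R(\fe)=\frac\kappa2\tilde\phi(1/2)\sqrt N\sums_{|\fj|\le J}
\frac{|S_\beta(\fe\fj)|^2}{|\fe\fj|^{1/2}}
+O\big(R_1(\fe)+\sqrt ND^{1+5\delta}\big),
\end{equation}
where
\[
R_1(\fe)=\sqrt N(N/X)^{1/4}\int_{\bbr}\ \sums_{|\fj|\le J}
\frac{|S_{\beta(t)}(\fe\fj)|^2}{|\fe|^{3/4}|\fj|^{1/4}}\,
\frac{dt}{1+t^2}.
\]
Here $\beta_\fp=\alpha_\fp E_\fp(1/2)$, and
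$\beta(t)_\fp=\alpha_\fp(|\fp|/D)^{1/2-s}E_\fp(1-s)$ with $s=3/4+it$.
These coefficients are uniformly bounded.

For (i), change variables from $\fj$ to the squarefree ideal
$\fm=\fe\fj/(\fe,\fj)^2$. Then $|\fm|\le D^{6\delta}$,
$\chi_\fp(\fe\fj)=\chi_\fp(\fm)$ and $\fj=\fe\fm/(\fe,\fm)^2$. Both
$|\fe\fj|^{-1/2}$ and $|\fe|^{-3/4}|\fj|^{-1/4}$ are at most
$|(\fe,\fm)|\,|\fe|^{-1}|\fm|^{-1/4}$. Moreover
\[
\sums_{|\fe|\le D^{2\delta}}\frac{h(\fe)|(\fe,\fm)|}{|\fe|}\le
(1+C)^{\omega(\fm)}\prod_{|\fl|\le D}\Big(1+\frac{h(\fl)}{|\fl|}\Big),
\]
and $(1+C)^{\omega(\fm)}\ll_C|\fm|^{1/4}$. So (i) follows from Lemma
\ref{lem:bessel}.

For (ii), take $\fe=(1)$. The ideals $\fj\mathfrak s^2$ which occur in
$T(\fe)$, with $\fj$ squarefree and $|\fj|\le J$, are not squarefree.
We may therefore subtract their contribution. For $\fp\ne\fp'$ we have
$\sum_{\mathfrak s}\chi(\mathfrak s^2)|\mathfrak s|^{-2s}
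=\zeta_k(2s)E_\fp(s)E_{\fp'}(s)$, and hence
\[
\sum_{\mathfrak s}\chi(\fj\mathfrak s^2)
\phi\Big(\frac{|\fj\mathfrak s^2|}N\Big)
=\frac\kappa2\tilde\phi(\tfrac12)E_\fp(\tfrac12)E_{\fp'}(\tfrac12)
\chi(\fj)\sqrt{N/|\fj|}+O(N^{1/4}).
\]
So their contribution is the first term of \eqref{eq:R}, up to
$O(JD\sqrt N+JD^2N^{1/4})=O(NM)$. What remains is $O(NM+R_1((1)))$, and
Lemma \ref{lem:bessel} applies again.
\end{proof}

For $\fl\nmid\ff$ let $a(\fl)$ be the normalized Hecke eigenvalue of
$\Pi$. It lies in $[-2,2]$ by \cite{Bl}. Put $a(\fl)=0$ for
$\fl\mid\ff$, and extend $a$ multiplicatively to squarefree ideals. By
the Sato--Tate theorem \cite{BLGG}, or Hecke's theorem in the CM case,
the $a(\fl)$ are equidistributed for a probability measure on $[-2,2]$
with second moment $1$ and infinite support. For such a measure, both
$|x|$ and $\big||x|-1\big|$ have mean less than $1$. Put
$g(\fl)=|a(\fl)|-1$. Then there is $0<\theta<1/3$ such that, for large
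$z$,
\begin{equation}\label{eq:ST}
\sum_{|\fl|\le z}\frac{g(\fl)}{|\fl|}\le-3\theta\log\log z,\qquad
\sum_{|\fl|\le z}\frac{|g(\fl)|}{|\fl|}\le(1-3\theta)\log\log z .
\end{equation}
Define
\[
\Phi(N)=N^{-1/2}\sup_\alpha\sums_{N<|\fn|\le2N}
|a(\fn)|\,|S_\alpha(\fn)|^2 .
\]

\begin{prop}\label{prop:tail}
There is a constant $C_0$ such that, for
$XD^{-\delta}\le N\le XD^\delta$,
\begin{itemize}
\item[(a)] $\Phi(N)\ll(N/X)^{1/8}M^2(\log D)^{C_0}$ if $N\le X$;
\item[(b)] $\Phi(N)\ll(1+\sqrt{N/X})M^2(\log D)^{1-2\theta}$.
\end{itemize}
\end{prop}

\begin{proof}
We use a divisor inequality of van der Corput's type. Let
$b=3/\delta$, an integer. Suppose that $|\fn|\le D^3$ and that $\fn$
has $t$ prime divisors in a given set $\mathcal L$ of primes. The
product of the $\lfloor t/b\rfloor$ smallest of them has norm at most
$D^\delta$. So for $C\ge1$,
\begin{equation}\label{eq:div}
C^t\le C^b\sums_{\fm\mid\fn,\ |\fm|\le D^\delta}C^{b\omega(\fm)},
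\end{equation}
where $\fm$ runs over products of primes in $\mathcal L$. Taking for
$\mathcal L$ the set of all primes, and using Lemma
\ref{lem:level}(i), we get
\begin{equation}\label{eq:crude}
\sum_\fn C^{\omega(\fn)}\phi(|\fn|/N)|S_\alpha(\fn)|^2
\ll_C U(\log D)^{O_C(1)} .
\end{equation}
Since $|a(\fn)|\le2^{\omega(\fn)}$, part (a) follows from the
Cauchy--Schwarz inequality, \eqref{eq:crude} with $C=4$, and Lemma
\ref{lem:level}(ii).

For (b), let $\nu=\lceil C_1\log\log D\rceil$, with $C_1$ a large
constant, and let $z=D^{\delta/\nu}$. In the rest of this proof, $\fe$
runs over squarefree products of primes of norm at most $z$, and $\fm$
runs over squarefree products of primes of norm greater than $z$ with
$|\fm|\le D^\delta$. Extend $g$ multiplicatively, and put
\[
f(\fn)=\sum_{\fe\mid\fn}g(\fe)=\prod_{\fl\mid\fn,\ |\fl|\le z}|a(\fl)|,
\qquad H(\fn)=\sum_{\fm\mid\fn}2^{b\omega(\fm)} .
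\]
By \eqref{eq:div}, $|a(\fn)|\ll f(\fn)H(\fn)$ for the squarefree $\fn$
in question. Since $fH\ge0$, it suffices to bound
$\sum_\fn f(\fn)H(\fn)\phi(|\fn|/N)|S_\alpha(\fn)|^2$, where $\fn$ now
runs over all ideals.

Discarding the terms with $\omega(\fe)>\nu$ changes $f(\fn)$ by at most
$2^{-\nu}3^{\omega(\fn)}$. Also $H(\fn)\le(1+2^b)^{\omega(\fn)}$. By
\eqref{eq:crude}, the resulting error is $O(U)$ if $C_1$ is large
enough. We are left with
\[
\sum_{\omega(\fe)\le\nu}\ \sum_\fm g(\fe)2^{b\omega(\fm)}T(\fe\fm),
\]
in which $|\fe\fm|\le D^{2\delta}$. By \eqref{eq:ST},
\[
\sum_{\omega(\fe)\le\nu}\frac{g(\fe)}{|\fe|}
=\prod_{|\fl|\le z}\Big(1+\frac{g(\fl)}{|\fl|}\Big)
+O\big(2^{-\nu}(\log D)^2\big)\ll(\log z)^{-3\theta}.
\]
Furthermore
$\prod_{z<|\fl|\le D}(1+2^b/|\fl|)\ll(\log\log D)^{O(1)}$. Apply Lemma
\ref{lem:level}(i), with $h(\fl)=|g(\fl)|$ for $|\fl|\le z$ and
$h(\fl)=2^b$ otherwise. Using \eqref{eq:ST} again, we see that our sum
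is
\[
\ll\big(NM(\log z)^{-3\theta}+U(\log z)^{1-3\theta}\big)
(\log\log D)^{O(1)}\ll U(\log D)^{1-2\theta}.\qedhere
\]
\end{proof}

We turn to the $L$-functions. For $\fl\nmid\ff$ and
$x=|\fl|^{-1/2-u}$, put
\[
Z_\fl(u)=\frac{1+x^2}{(1+x^2)^2-a(\fl)^2x^2},\qquad
b_u(\fl)=\frac{a(\fl)x}{1+x^2},
\]
so that $(1\mp a(\fl)x+x^2)^{-1}=Z_\fl(u)(1\pm b_u(\fl))$. Put
$b_u(\fl)=0$ for $\fl\mid\ff$, and extend $b_u$ multiplicatively to
squarefree ideals. For $\fp\ne\fp'$ and $\re u>1/2$ we then have
\begin{equation}\label{eq:fact}
L(\tfrac12+u,\Pi\otimes\chi_\fp\chi_{\fp'})=
\frac{Z(u)}{Z_\fp(u)Z_{\fp'}(u)}
\sums_\fn b_u(\fn)\chi_\fp(\fn)\chi_{\fp'}(\fn),
\end{equation}
where
\[
Z(u)=L_\ff(\tfrac12+u,\Pi)\,
\frac{L^\ff(1+2u,\Sym^2\Pi)}{\zeta_k^\ff(2+4u)} .
\]
Here a subscript $\ff$ keeps only the Euler factors at $\ff$, and a
superscript removes them. The symmetric square $L$-function is entire
and is nonzero at $1$ \cite{GJ}; in the CM case it is a product of two
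nontrivial Hecke $L$-functions. So $Z$ is holomorphic of polynomial
growth for $\re u\ge-1/8$, and $Z(0)>0$.

\begin{prop}\label{prop:asym}
Let $\cA\subset\cP(D)$ be nonempty, and let $s(\fn)$ be the mean of
$\chi_\fp(\fn)$ over $\fp\in\cA$. If $w(\Pi)=-1$, the sum in Theorem
\ref{thm:nv} equals
\[
4Z(0)(\#\cA)^2\log D\sums_{|\fn|\le D^\delta}b_0(\fn)s(\fn)^2
+O\big(M^2(\log D)^{1-\theta}\big).
\]
\end{prop}

\begin{proof}
The twist by $\chi=\chi_\fp\chi_{\fp'}$ has root number $-1$, and its
conductor is $(\fp\fp')^2$ times that of $\Pi$. So the functional
equation gives, with a constant $Q>0$,
\[
L'(\tfrac12,\Pi\otimes\chi)=\frac1{\pi i}\int_{(1)}
(Q|\fp\fp'|)^u\,\Gamma(1+u)^rL(\tfrac12+u,\Pi\otimes\chi)\frac{du}{u^2}.
\]
Put $\alpha_\fp(u)=(|\fp|/D)^u/Z_\fp(u)$ for $\fp\in\cA$, and
$\alpha_\fp(u)=0$ otherwise. These coefficients are uniformly bounded
for $-1/8\le\re u\le1$. Let $W(u)=Q^u\Gamma(1+u)^rZ(u)$. By
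\eqref{eq:fact}, our sum is $\sum^*_\fn I(\fn)$, where
\[
I(\fn)=\frac1{\pi i}\int_{(1)}W(u)X^ub_u(\fn)
\Big(S_{\alpha(u)}(\fn)^2-\sum_{\fp\nmid\fn}\alpha_\fp(u)^2\Big)
\frac{du}{u^2}.
\]

We first bound the terms with $|\fn|>D^\delta$. If $\re u=\sigma\ge0$,
then $b_u(\fn)\ll|a(\fn)|\,|\fn|^{-1/2-\sigma}\log\log|\fn|$. Also
$\#\{\fp\in\cP(D):\fp\nmid\fn\}$ is the mean of $|S_\alpha(\fn)|^2$
over all choices of signs $\alpha_\fp=\pm1$. Moving the contour to
$\re u=\sigma\in(0,1]$, we therefore get
\[
\sums_{N<|\fn|\le2N}|I(\fn)|\ll
\sigma^{-1}(X/N)^\sigma\,\Phi(N)\log\log N .
\]
Let $Y=(\log D)^{8(C_0+2)}$. We sum over $N=2^jD^\delta$, $j\ge0$, in
five ranges.
\begin{enumerate}
\item If $N\le XD^{-\delta}$, take $\sigma=1/\log D$. By
\eqref{eq:GL} these terms give $O(D^{2-\delta/3})$.
\item If $XD^{-\delta}<N\le X/Y$, take $\sigma=1/\log D$. By
Proposition \ref{prop:tail}(a) they give $O(M^2)$.
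\item If $X/Y<N\le X$, take $\sigma=1/\log Y$. There are
$O(\log\log D)$ such $N$. By Proposition \ref{prop:tail}(b) they give
$O(M^2(\log D)^{1-2\theta}(\log\log D)^3)$.
\item If $X<N\le XD^\delta$, take $\sigma=1$. By Proposition
\ref{prop:tail}(b) they give $O(M^2(\log D)^{1-2\theta}\log\log D)$.
\item If $N>XD^\delta$, take $\sigma=1$. By \eqref{eq:GL} they give
$O(D^{2-\delta/3})$.
\end{enumerate}

For $|\fn|\le D^\delta$, move the contour to $\re u=-1/8$. There
$b_u(\fn)\ll1$, so the new integrals contribute
$O(X^{-1/8}D^{2+\delta})=O(M^2)$. Consider the residues at $u=0$. The
sums $\sum_{\fp\nmid\fn}\alpha_\fp(u)^2$ contribute
$O(D^{1+\delta}\log D)$. The derivatives of $b_u(\fn)$ and
$\alpha_\fp(u)$ at $0$ are uniformly bounded. So, by Lemma
\ref{lem:bessel} and the Cauchy--Schwarz inequality, the terms in which
$X^u$ is not differentiated contribute $O(M^2)$. There remains
\[
2Z(0)\log X\sums_{|\fn|\le D^\delta}b_0(\fn)S_{\alpha(0)}(\fn)^2 .
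\]
Finally $Z_\fp(0)=1+O(1/D)$, so that
$S_{\alpha(0)}(\fn)=(\#\cA)s(\fn)+O(1)$.
\end{proof}

It remains to bound the main term from below. This needs an argument,
because the set $\cA$ may be correlated with quadratic characters.

\begin{proof}[Proof of Theorem \ref{thm:nv}]
Since $\#\cA\ge cM$, Lemma \ref{lem:bessel} gives
\[
\sums_{|\fn|\le D^\delta}s(\fn)^2\le C_2,
\]
where $C_2$ depends on $c$ but not on $D$ or $\cA$. Fix $y$, and take
$D$ so large that the product of all primes of norm at most $y$ has
norm at most $D^\delta$. We have $b_0(\fn)\ll|\fn|^{-1/3}$. So the
ideals with a prime factor of norm greater than $y$ contribute
$O(C_2y^{-1/3})$ to $\sum^*b_0(\fn)s(\fn)^2$. The other ideals
contribute the mean, over $(\fp,\fp')\in\cA\times\cA$, of
\[
\prod_{|\fl|\le y}\big(1+b_0(\fl)\chi_\fp(\fl)\chi_{\fp'}(\fl)\big).
\]
Now $|b_0(\fl)|\le2|\fl|^{1/2}/(|\fl|+1)\le2\sqrt2/3<1$, and there is
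an absolute constant $C_3$ with $\log(1+t)\ge t-C_3t^2$ for
$|t|\le2\sqrt2/3$. By Jensen's inequality, the mean is at least
\[
\exp\Big(\sum_{|\fl|\le y}b_0(\fl)s(\fl)^2
-C_3\sum_{|\fl|\le y}b_0(\fl)^2\Big)\gg e^{-C_2}(\log y)^{-4C_3}.
\]
Taking $y$ large in terms of $C_2$, we conclude that
$\sum^*_{|\fn|\le D^\delta}b_0(\fn)s(\fn)^2$ is bounded below by a
positive constant independent of $D$ and $\cA$. Theorem \ref{thm:nv}
now follows from Proposition \ref{prop:asym}, and the proof of Theorem
\ref{thm:main} is complete.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BLGG} T. Barnet-Lamb, T. Gee and D. Geraghty, \emph{The
Sato--Tate conjecture for Hilbert modular forms}, J. Amer. Math. Soc.
24 (2011).

\bibitem{BLGGT} T. Barnet-Lamb, T. Gee, D. Geraghty and R. Taylor,
\emph{Potential automorphy and change of weight}, Ann. of Math. 179
(2014).

\bibitem{BLGHT} T. Barnet-Lamb, D. Geraghty, M. Harris and R. Taylor,
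\emph{A family of Calabi--Yau varieties and potential automorphy II},
Publ. RIMS 47 (2011).

\bibitem{Bl} D. Blasius, \emph{Hilbert modular forms and the Ramanujan
conjecture}, in Noncommutative Geometry and Number Theory, Vieweg,
2006.

\bibitem{BI} F. Breuer and B.-H. Im, \emph{Heegner points and the rank
of elliptic curves over large extensions of global fields}, Canad. J.
Math. 60 (2008).

\bibitem{CI} S. Choi and B.-H. Im, \emph{Larsen's conjecture for
elliptic curves over $\bbq$ with analytic rank at most $1$}, preprint,
2025.

\bibitem{DRZ} H. Darmon, V. Rotger and Y. Zhao, \emph{The Birch and
Swinnerton-Dyer conjecture for $\bbq$-curves and Oda's period
relations}, in Geometry and Analysis of Automorphic Forms of Several
Variables, World Scientific, 2012.

\bibitem{DD} T. Dokchitser and V. Dokchitser, \emph{A note on Larsen's
conjecture and ranks of elliptic curves}, Bull. London Math. Soc. 41
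(2009).

\bibitem{EMS} P. D. T. A. Elliott, C. J. Moreno and F. Shahidi,
\emph{On the absolute value of Ramanujan's $\tau$-function}, Math.
Ann. 266 (1984).

\bibitem{FH} S. Friedberg and J. Hoffstein, \emph{Nonvanishing theorems
for automorphic $L$-functions on $\GL(2)$}, Ann. of Math. 142 (1995).

\bibitem{GJ} S. Gelbart and H. Jacquet, \emph{A relation between
automorphic representations of $\GL(2)$ and $\GL(3)$}, Ann. Sci.
\'Ecole Norm. Sup. 11 (1978).

\bibitem{GL} L. Goldmakher and B. Louvel, \emph{A quadratic large sieve
inequality over number fields}, Math. Proc. Cambridge Philos. Soc. 154
(2013).

\bibitem{HB} D. R. Heath-Brown, \emph{A mean value estimate for real
character sums}, Acta Arith. 72 (1995).

\bibitem{Im} B.-H. Im, \emph{Heegner points and Mordell--Weil groups of
elliptic curves over large fields}, Trans. Amer. Math. Soc. 359 (2007).

\bibitem{IL1} B.-H. Im and M. Larsen, \emph{Abelian varieties over
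cyclic fields}, Amer. J. Math. 130 (2008).

\bibitem{IL2} B.-H. Im and M. Larsen, \emph{Some applications of the
Hales--Jewett theorem to field arithmetic}, Israel J. Math. 198 (2013).

\bibitem{IL3} B.-H. Im and M. Larsen, \emph{Virtual freeness for
abelian varieties over boundedly generated fields}, arXiv:2510.00750.

\bibitem{KW} C. Khare and J.-P. Wintenberger, \emph{Serre's modularity
conjecture I, II}, Invent. Math. 178 (2009).

\bibitem{La} M. Larsen, \emph{Rank of elliptic curves over almost
separably closed fields}, Bull. London Math. Soc. 35 (2003).

\bibitem{MM} M. R. Murty and V. K. Murty, \emph{Mean values of
derivatives of modular $L$-series}, Ann. of Math. 133 (1991).

\bibitem{R1} K. Ribet, \emph{Galois action on division points of
abelian varieties with real multiplications}, Amer. J. Math. 98 (1976).

\bibitem{R2} K. Ribet, \emph{Abelian varieties over $\bbq$ and modular
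forms}, in Modular Curves and Abelian Varieties, Progr. Math. 224,
Birkh\"auser, 2004.

\bibitem{YZZ} X. Yuan, S.-W. Zhang and W. Zhang, \emph{The
Gross--Zagier Formula on Shimura Curves}, Ann. of Math. Studies 184,
Princeton University Press, 2013.

\end{thebibliography}

\end{document}
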